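\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cB{\mathcal{B}}
\def\fm{\mathfrak{m}}
\def\pa{\partial}
\def\al{\alpha}
\def\ta{\tilde\alpha}
\def\tV{\tilde V}
\def\Gr{{\rm Gr}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Bernstein-Sato polynomials with an extremal root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that M. Saito's bound for the smallest root of the reduced $b$-function of a holomorphic germ is attained only by isolated quasihomogeneous singularities. We also improve the bound by one when the Tjurina algebra has positive depth, for instance for free divisors in at least three variables.
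\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a nonzero element of $\fm^2$, where $\fm$ is the maximal ideal of $\cO=\bC\{x_1,\ldots,x_n\}$. Let $b_f(s)$ be its local $b$-function, let $R_f$ be the set of $\rho\in\bQ$ such that $-\rho$ is a root of $\tilde b_f(s)=b_f(s)/(s+1)$, and let $\ta=\min R_f$ be the minimal exponent. A theorem of M. Saito \cite[Theorem 0.4]{S-mb} states that
\be\label{eqS}
R_f\subset[\ta,\;n-\ta].
\ee
Isolated quasihomogeneous singularities attain the upper bound. We show that no other germ does, whatever the dimension of its singular locus:

\begin{thm}\label{thmA}
The following are equivalent:
\begin{enumerate}
\item[(i)] $n-\ta\in R_f$;
\item[(ii)] $R_f$ is invariant under $\rho\mapsto n-\rho$;
\item[(iii)] $f$ has an isolated singularity and is quasihomogeneous.
\end{enumerate}
In particular, for fixed $n$, whether (iii) holds can be read off from $b_f(s)$.
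\end{thm}

Here {\it quasihomogeneous} means that $f$ is a weighted homogeneous polynomial with positive weights in some holomorphic coordinates. We write $(\pa f)$ for the Jacobian ideal. The singularity is {\it isolated} if $(\pa f)$ is $\fm$-primary. We do not assume that $f$ is reduced.

We deduce Theorem \ref{thmA} from a statement on the microlocal multiplier ideals $\tV^a(f)\subset\cO$, whose definition is recalled in \ref{subMic}:

\begin{thm}\label{thmB}
Let $a,b\in\bQ$. The inclusion
$$
\tV^a(f)\cdot\tV^b(f)\subset(\pa f)
$$
holds if $a+b>n$. If the singularity of $f$ is not isolated, it also holds for $a+b=n$.
\end{thm}

For isolated singularities, Theorem \ref{thmB} is the orthogonality of the $V$-filtration under the residue pairing \cite{V}, \cite{S-bl}. In that case Theorem \ref{thmA} is a short consequence of this orthogonality and of \cite{Ma}, \cite{KS}, and should be regarded as known; see \cite{HS}, \cite{J1} for related results. The new content of both theorems is the non-isolated case. The equality case of (\ref{eqS}) is a natural question left by \cite{S-mb}, although we know of no place where it is posed explicitly as a problem.

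The closest earlier work for arbitrary singularities is that of Jung, Kim, Saito and Yoon \cite{J2}, who prove that $f^k\in(\pa f)$ for all integers $k>n-2\ta$. Theorem \ref{thmB} adds the boundary case:

\begin{cor}\label{corBS}
If the singularity of $f$ is not isolated, then $f^k\in(\pa f)$ for every integer $k\ge n-2\ta$.
\end{cor}

The hypothesis cannot be dropped. The germ $xyz+x^4+y^4+z^4$ has $n-2\ta=1$ and does not lie in its Jacobian ideal.

If the singular scheme has neither an isolated nor an embedded point at the origin, one gains a full unit in (\ref{eqS}):

\begin{thm}\label{thmC}
If the Tjurina algebra $\cO/(f,\pa f)$ has positive depth, then
$$R_f\subset[\ta,\;n-1-\ta].$$
This applies to every free divisor with $n\ge 3$. In particular, all roots of the $b$-function of a free divisor in $(\bC^3,0)$ lie in $(-2,0)$.
\end{thm}

For free divisors of linear Jacobian type, in any dimension, the roots lie in $(-2,0)$ by the symmetry theorem of Narv\'aez Macarro \cite{N}. Theorem \ref{thmC} needs no such assumption, but reaches this interval only for $n=3$.

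\begin{rmk}\label{rmkEx} The following examples show the limits of Theorem \ref{thmA}.
\begin{enumerate}
\item[(i)] There is no uniform gap below $n-\ta$ for non-isolated singularities. Let $f$ define the cone over a plane curve of degree $d\ge 3$ whose only singularity is one node. Then $\ta=\frac3d$, and $\frac{3d-4}{d}\in R_f$ by the results of \cite{W}, \cite{S-ph}.
\item[(ii)] The $b$-function does not determine the weights. Both $x^{12}+y^6+z^3$ and $x^{12}+y^4+z^4$ have reduced $b$-function $\prod_{k=7}^{29}(s+\frac{k}{12})$, while their Milnor numbers are $110$ and $99$.
\end{enumerate}
\end{rmk}

The theorem of \cite{S-mb} also bounds the multiplicity of a root $-\rho$ of $\tilde b_f(s)$ by $n-\ta-\rho+1$. Theorem \ref{thmA} decides when this is an equality for a simple root. We do not answer:

\begin{ques}
For which $f$ does $\tilde b_f(s)$ have a root $-\rho$ of multiplicity $n-\ta-\rho+1\ge 2$?
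\end{ques}

Non-isolated singularities do occur here, for example $x_1\cdots x_n$ with $n\ge3$.

\section{Microlocal multiplier ideals}

\subsection{The microlocal $V$-filtration}\label{subMic}
We follow \cite{S-mb}, \cite{S-hi}. Let $\cD$ be the ring of germs at the origin of holomorphic differential operators, and put
$$
\cB=\bigoplus_{j\in\bZ}\cO\,\pa_t^j\delta,\qquad F_p\cB=\bigoplus_{j\le p}\cO\,\pa_t^j\delta .
$$
The ring $\cD[t,\pa_t,\pa_t^{-1}]$ acts on $\cB$, with
\be\label{eqAct}
\pa_{x_i}(g\pa_t^j\delta)=\frac{\pa g}{\pa x_i}\pa_t^j\delta-\frac{\pa f}{\pa x_i}\,g\,\pa_t^{j+1}\delta,
\qquad
t(g\pa_t^j\delta)=fg\,\pa_t^j\delta-jg\,\pa_t^{j-1}\delta .
\ee
Set $s=-\pa_tt$. The {\it microlocal $V$-filtration} is a decreasing exhaustive filtration of $\cB$ by $\cD$-submodules $V^a\cB$, indexed discretely by $a\in\bQ$. It satisfies $\pa_tV^a\cB=V^{a-1}\cB$ and $tV^a\cB\subset V^{a+1}\cB$, and $s+a$ is nilpotent on $\Gr_V^a\cB$.

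The {\it microlocal multiplier ideals} form the induced filtration on $\Gr^F_0\cB=\cO$:
$$
\tV^a(f)=\{g\in\cO\mid g\delta\in V^a\cB+F_{-1}\cB\}.
$$
We write $\tV^{>a}(f)$ for $\tV^{a+\varepsilon}(f)$ with $0<\varepsilon\ll1$. These ideals are the stalks of coherent ideal sheaves, for which we use the same notation. One has
\be\label{eqBasic}
\tV^a(f)=\cO\iff a\le\ta,\qquad\qquad f\cdot\tV^a(f)\subset\tV^{a+1}(f).
\ee
The first property is in \cite{S-hi}. The second follows from (\ref{eqAct}) and $tV^a\cB\subset V^{a+1}\cB$.

\subsection{Restriction}\label{subRes}
Up to reindexing, the ideals $\tV^a$ with $a>0$ are the higher multiplier ideals of Schnell and Yang. We use their restriction theorem. Its second part is a non-characteristic restriction statement, cf.\ \cite{DMST}.

\begin{prop}\label{propRes}\cite{SY}
Let $\Phi$ be a holomorphic function on a complex manifold, and let $H$ be a smooth hypersurface such that $\Phi$ vanishes identically on no component of $H$. Then
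$$
\tV^a(\Phi|_H)\subset\tV^a(\Phi)\cdot\cO_H\quad\text{ for all }a\in\bQ.
$$
Equality holds where $H$ is transversal to the strata of a sufficiently fine Whitney stratification of $\Phi^{-1}(0)$.
\end{prop}

We apply the equality as follows. Let $\Phi$ be defined near the origin of an affine space and let $l$ be a nonzero linear form. By the curve selection lemma, the origin has a neighborhood in which all hyperplanes $\{l=c\}$ with $c\neq0$ are transversal to the strata. So in that neighborhood equality holds for all these hyperplanes.

\subsection{Isolated singularities}
Assume in this subsection that the singularity of $f$ is isolated. Then $\cO/(\pa f)$ is an Artinian complete intersection. Its socle is one-dimensional, hence contained in every nonzero ideal. In other words, for an ideal $I\subset\cO$,
\be\label{eqSoc}
I\not\subset(\pa f)\quad\Longrightarrow\quad ((\pa f):\fm)\subset I+(\pa f).
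\ee
Let ${\rm Res}:\cO/(\pa f)\to\bC$ be the Grothendieck residue. The pairing $(g_1,g_2)\mapsto{\rm Res}(g_1g_2)$ is nondegenerate.

\begin{prop}\label{propIso} If the singularity of $f$ is isolated, then:

(i) ${\rm Res}(g_1g_2)=0$ for $g_1\in\tV^a(f)$, $g_2\in\tV^b(f)$ and $a+b>n$;

(ii) $\fm\cdot\tV^a(f)\subset\tV^{>a}(f)$ for all $a$.
\end{prop}

Both parts are known. By \cite[Proposition 1.4]{J1}, the filtration induced by $\tV$ on $\cO/(\pa f)$ is the $V$-filtration coming from the Brieskorn lattice, for which (i) is proved in \cite{V}, \cite{S-bl}. For (ii), the filtered module $(\Gr_V^a\cB,F)$ underlies a mixed Hodge module supported at the origin. Hence $\fm$ annihilates $\Gr^F_0\Gr_V^a\cB=\tV^a(f)/\tV^{>a}(f)$, by \cite[Lemme 3.2.6]{S-mhp}.

\begin{lem}\label{lemIso}
If the singularity of $f$ is isolated, then $\tV^a(f)\cdot\tV^b(f)$ is contained in $(\pa f)$ for $a+b>n$, and in $((\pa f):\fm)$ for $a+b=n$.
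\end{lem}

\begin{proof}
Let $g_1\in\tV^a(f)$ and $g_2\in\tV^b(f)$ with $a+b>n$. Since $\tV^a(f)$ is an ideal, Proposition \ref{propIso} (i) gives ${\rm Res}(ug_1g_2)=0$ for all $u\in\cO$. By nondegeneracy, $g_1g_2\in(\pa f)$. The second claim follows from the first and Proposition \ref{propIso} (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
The isolated case is contained in Lemma \ref{lemIso}. Assume that the singularity is not isolated. Let $g_1\in\tV^a(f)$ and $g_2\in\tV^b(f)$ with $a+b\ge n$. By Krull's intersection theorem it suffices to prove that
\be\label{eqGoal}
g_1g_2\in(\pa f)+\fm^M
\ee
for every $M\ge1$. Fix $M$. We approximate $f$ by isolated singularities, a standard device in the study of log canonical thresholds and minimal exponents, see e.g.\ \cite{MP}. Put
$$
h=x_1^{M+2}+\ldots+x_n^{M+2},\qquad \Phi(x,y)=f(x)+yh(x),\qquad f_c=f+ch\quad(c\in\bC).
$$

We first check that $f_c$ has an isolated singularity for all but finitely many $c$. Let $k$ be the Milnor number of $h$. The condition
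$$
\dim_\bC\cO/\big((\pa(h+uf))+\fm^{k+1}\big)\le k
$$
is Zariski open in $u\in\bC$ and holds at $u=0$. It implies $\fm^k\subset(\pa(h+uf))+\fm^{k+1}$, so $\fm^k\subset(\pa(h+uf))$ by Nakayama's lemma. Now take $u=1/c$.

Next we locate the socle of $\cO/(\pa f_c)$ for such $c$. The partial derivatives of $h$ lie in $\fm^{M+1}$, so
\be\label{eqJ}
(\pa f_c)+\fm^{M+1}=(\pa f)+\fm^{M+1}.
\ee
If $\fm^M$ were contained in $(\pa f_c)$, then (\ref{eqJ}) and Nakayama's lemma would give $\fm^M\subset(\pa f)$, contrary to our assumption. Thus (\ref{eqSoc}) applies to $f_c$ and $I=\fm^M$, and yields
\be\label{eqDeep}
((\pa f_c):\fm)\subset(\pa f_c)+\fm^M=(\pa f)+\fm^M.
\ee

Finally we let $c$ tend to $0$. By Proposition \ref{propRes} for $H=\{y=0\}$, there are germs $\tilde g_1\in\tV^a(\Phi)$ and $\tilde g_2\in\tV^b(\Phi)$ at the origin of $\bC^{n+1}$ with $\tilde g_i(x,0)=g_i(x)$. They are sections of these ideal sheaves on a neighborhood of the origin. For $0<|c|\ll1$, the equality in Proposition \ref{propRes} for $H=\{y=c\}$ at the point $(0,c)$ gives
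$$
\tilde g_1(x,c)\in\tV^a(f_c),\qquad \tilde g_2(x,c)\in\tV^b(f_c).
$$
By Lemma \ref{lemIso} and (\ref{eqDeep}), the class of $\tilde g_1(x,c)\tilde g_2(x,c)$ in the finite-dimensional vector space $\cO/((\pa f)+\fm^M)$ is zero for these $c$. This class depends holomorphically on $c$, so it is zero at $c=0$ as well. This is (\ref{eqGoal}). $\hfill\Box$

\subsection{Proof of Corollary \ref{corBS}}
We have $k\ge n-2\ta\ge0$ by (\ref{eqS}). By (\ref{eqBasic}),
$$
f^k\in\tV^{\ta+k}(f)\subset\tV^{n-\ta}(f)=\tV^{\ta}(f)\cdot\tV^{n-\ta}(f).
$$
The last ideal lies in $(\pa f)$ by Theorem \ref{thmB}. $\hfill\Box$

\section{Roots of $b$-functions}

\subsection{Microlocal $b$-functions}
Define $\cD[s]$-submodules of $\cB$ by
$$
G_p\cB=\pa_t^p\,\cD[s,\pa_t^{-1}]\,\delta\qquad(p\in\bZ).
$$
Then $F_p\cB\subset G_p\cB$. The filtrations induced on $\Gr_V^\rho\cB$ are again denoted by $F$ and $G$. We need the two results of M. Saito from which (\ref{eqS}) is derived.

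\begin{prop}\label{propSai}$\;$

(i) $\rho\in R_f$ if and only if $G_0\Gr_V^\rho\cB\neq G_{-1}\Gr_V^\rho\cB$.

(ii) If $\rho>n-\ta-1$, then $\Gr_V^\rho\cB$ is generated over $\cD$ by $F_0\Gr_V^\rho\cB$.
\end{prop}

Part (i) expresses that $\tilde b_f(s)$ is the minimal polynomial of $s$ on $G_0\cB/G_{-1}\cB$, see \cite[Proposition 0.3]{S-mb}. Part (ii) is the bound on the generating level of the Hodge filtration on the vanishing cycles, a consequence of their self-duality. See the proof of \cite[Theorem 0.4]{S-mb}, and also \cite{S-hf}, \cite{J2}.

\subsection{Roots and the Tjurina ideal}

\begin{lem}\label{lemRoot}
If $\rho\in R_f$ and $\rho>n-\ta-1$, then $\tV^\rho(f)\not\subset(f,\pa f)$.
\end{lem}

\begin{proof}
By (\ref{eqAct}),
$$
\frac{\pa f}{\pa x_i}\,\delta=-\pa_{x_i}\pa_t^{-1}\delta,\qquad f\delta=t\delta=-\pa_t^{-1}s\,\delta .
$$
Hence $(f,\pa f)\,\delta\subset G_{-1}\cB$.

Suppose that $\tV^\rho(f)\subset(f,\pa f)$, and let $u\in F_0\cB\cap V^\rho\cB$. Write $u=g\delta+u'$ with $g\in\cO$ and $u'\in F_{-1}\cB$. Then $g\in\tV^\rho(f)$ by definition, so $g\delta\in G_{-1}\cB$. Since $u'\in G_{-1}\cB$ too, we get $u\in G_{-1}\cB$. This shows that
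$$
F_0\Gr_V^\rho\cB\subset G_{-1}\Gr_V^\rho\cB.
$$
The right-hand side is a $\cD$-submodule, so it is all of $\Gr_V^\rho\cB$ by Proposition \ref{propSai} (ii). Then $\rho\notin R_f$ by Proposition \ref{propSai} (i), a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
If (iii) holds, then $R_f$ is the set of spectral numbers of $f$, see \cite{Ma}, and this set is symmetric about $n/2$. So (iii) implies (ii). Since $\ta\in R_f$, (ii) implies (i).

Assume (i). By (\ref{eqBasic}) and Lemma \ref{lemRoot},
\be\label{eqNot}
\tV^{\ta}(f)\cdot\tV^{n-\ta}(f)=\tV^{n-\ta}(f)\not\subset(f,\pa f).
\ee
Theorem \ref{thmB} then forces the singularity to be isolated. By Lemma \ref{lemIso}, the left-hand side of (\ref{eqNot}) is contained in $((\pa f):\fm)$. If $f\notin(\pa f)$, then (\ref{eqSoc}) with $I=(f)$ gives $((\pa f):\fm)\subset(f,\pa f)$, which contradicts (\ref{eqNot}). Hence $f\in(\pa f)$. By K. Saito's theorem \cite{KS}, an isolated singularity with this property is quasihomogeneous. $\hfill\Box$

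\subsection{Proof of Theorem \ref{thmC}}
The hypothesis implies $n\ge2$. Fix $\rho>n-1-\ta$. We work on a neighborhood of the origin on which $\tV^{\ta}(f)$ is the unit ideal and all critical points of $f$ lie in $f^{-1}(0)$. We claim that the coherent sheaf
$$
Q=\big(\tV^\rho(f)+(\pa f)\big)/(\pa f)
$$
vanishes on a punctured neighborhood of the origin.

Suppose not. Then the support of $Q$ contains an irreducible curve through the origin. Choose a linear form $l$ that is not constant on this curve. For $0<|c|\ll1$ the hyperplane $H=\{l=c\}$ meets the curve at a point $p$ close to the origin. We compute with stalks at $p$.

By \ref{subRes}, we have $\tV^{\ta}(f|_H)=\cO_H$ and $\tV^\rho(f|_H)=\tV^\rho(f)\cdot\cO_H$. Since $\ta+\rho>n-1=\dim H$, Theorem \ref{thmB} for $f|_H$ gives
$$
\tV^\rho(f)\cdot\cO_H\subset(\pa(f|_H))\subset(\pa f)\cdot\cO_H .
$$
So the natural map $Q/(l-c)Q\to\cO_H/(\pa f)\cO_H$ is zero.

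On the other hand, the quotient of the structure sheaf by $\tV^\rho(f)+(\pa f)$ has only finitely many associated subvarieties near the origin. Thus $l-c$ is a nonzerodivisor on this quotient for $0<|c|\ll1$, and the same map is injective. By Nakayama's lemma $Q_p=0$. This contradiction proves the claim.

The image of $\tV^\rho(f)$ in $\cO/(f,\pa f)$ is a quotient of the stalk of $Q$ at the origin, so it is killed by a power of $\fm$. Since $\cO/(f,\pa f)$ has positive depth, this image is zero. Hence $\rho\notin R_f$ by Lemma \ref{lemRoot}, which proves the first assertion.

If $f$ is a reduced equation of a free divisor, the module of relations among $f$ and its partial derivatives is isomorphic to the module of logarithmic vector fields, and so is free. Then $\cO/(f,\pa f)$ has projective dimension at most $2$. Its depth is at least $n-2$ by the Auslander--Buchsbaum formula, hence positive for $n\ge3$. For $n=3$ we obtain $R_f\subset[\ta,2-\ta]\subset(0,2)$, and the only other root of $b_f(s)$ is $-1$. $\hfill\Box$

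\end{document}
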